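# Tachyonic Preheating at Weak Coupling: Recurrence of the Symmetric Phase and a Toda Law for the Oscillations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lattice simulations indicate that a scalar field released from the top of its potential completes symmetry breaking within one oscillation. We solve the same initial value problem analytically in the limit of weak coupling $\lambda$, through any fixed number of fully nonlinear oscillations, with a proved error bound. The solution applies to $O(N)$ symmetric potentials with a quadratic maximum in two and three dimensions. The field is a sequence of pulses whose times and directions follow from one Gaussian random field by an explicit recursion, which for a real field is the Toda equation. It follows that the single oscillation rule fails as $\lambda\to0$. The number of oscillations of full amplitude tends to infinity, the field distribution collapses back to $\phi=0$ after each of them, and the fraction of $V(0)$ converted into gradient energy meanwhile tends to zero. We also find the limiting distribution of the energy lost in the first oscillation, and the fraction of space that changes vacuum in the second. The expansion parameter is $1/\ln\lambda^{-1}$, with a large coefficient, which suggests why simulations see only one oscillation.

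## I. Introduction

A field placed at a maximum of its potential is driven away by the growth of its own long wavelength fluctuations. The beginning of this process is linear and can be solved exactly. What we know about the next stage, when the field reaches the minimum $|\phi|=v$, comes mostly from simulations.

The accepted picture is due to Felder, Kofman and Linde [1] and to their earlier work with García-Bellido, Greene and Tkachev [2]. They evolved the classical field equation from Gaussian data representing the vacuum. Most of the energy $V(0)$ went at once into colliding waves, and the field distribution never came back to $\phi=0$. The behavior was the same for $\lambda=10^{-2}$ and $\lambda=10^{-4}$, so it appeared to be a generic property of weakly coupled fields.

Later studies included a finite quench rate, and found hot spots of restored symmetry [3] and oscillating bubbles around peaks of the field [4]. Local crossing of the maximum was found in hilltop inflation [5]. These studies rely on numerical solutions in the nonlinear regime. The large $N$ method [6] is analytic, but it omits rescattering and defects. To our knowledge there has been no controlled solution of the nonlinear stage for vacuum initial conditions.

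In this paper we obtain such a solution. The starting point is an observation made in [1]: the growing field is smooth on the scale $m^{-1}\ln^{1/2}\lambda^{-1}$. Gradients are therefore small at weak coupling. They cannot be dropped, because they decide what happens when the field climbs back to the maximum. We calculate their effect for any fixed number of oscillations and prove that the result is asymptotically exact.

Several ingredients have precedents. A homogeneous solution with a position dependent delay is an old tool for dissipative quenches [7]. For the dissipative Allen–Cahn equation, Hairer, Lê and Rosati proved that small random data produce fronts on the nodal set of a Gaussian field [8]; that equation has no oscillations. Calculating the energy change along a separatrix is the method of Melnikov and of the separatrix map [9]. Toda systems are known to govern clusters of static interfaces [10].

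The closest rigorous result for waves is that of Buckingham and Miller [11]. For the one-dimensional sine-Gordon equation with special deterministic data, they used integrability to find a grid of kinks, separated by logarithmic times and located by a recursion. Recurring pulses also arise from periodic perturbations in nonlinear Schrödinger equations [12], and a single localized perturbation of the double well has been treated by Whitham's method [13]. Our argument needs no integrability and applies to random data that fill space.

Section II sets up the problem and identifies its small parameter. Section III explains the mechanism and states the main result. Section IV works out the case of a real field, and Section V compares the outcome with the single oscillation picture. Section VI treats a complex field. The concluding section lists what remains open. The proof of the main result is in the appendix.

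## II. Tachyonic instability and the small parameter of the problem

Consider a field $\phi$ with $N\ge1$ real components in $d=2$ or $3$ space dimensions. Write $u=\phi/v$ and $V=m^2v^2W(u)$, and set $m=1$. The equation of motion is

$$\ddot u-\nabla_x^2u=f(u),\qquad f=-\partial W/\partial u. \tag{1}$$

We assume that $W\ge0$ is a smooth function of $|u|^2$, with second derivatives $O(1+|u|^2)$, and that

$$W(u)=W(0)-\tfrac12|u|^2+O(|u|^4).$$

We also assume that $W$ first returns to the value $W(0)$ at some $|u|=u_*$, with positive slope. The model of [1] is

$$W=\tfrac14(|u|^2-1)^2,\qquad u_*=\sqrt2 . \tag{2}$$

Under these assumptions (1) has a global smooth solution for all smooth data, by the standard energy argument [14] and finite propagation speed.

The initial conditions are those of [1]. The components of $u$ and $\dot u$ at $t=0$ are independent, statistically homogeneous Gaussian fields of zero mean. Their spectra are $\lambda/2k$ and $\lambda k/2$ below a fixed cutoff $\Lambda$, and vanish above it. Here $\lambda=m^{d-1}/v^2$, which for $d=3$ is the usual quartic coupling.

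Let $\psi$ solve the linear equation $\ddot\psi-\nabla_x^2\psi=\psi$ with the same data. Each of its components has the spectrum

$$\mathcal P(k,t)=\lambda\left(\frac{\cosh^2\kappa t}{2k}+\frac{k\sinh^2\kappa t}{2\kappa^2}\right),\qquad \kappa=\sqrt{1-k^2},\quad k<\Lambda. \tag{3}$$

Define $L$ as the first time $t$ at which the variance of one component of $\psi$ equals $1/t$. Then $L\sim\frac12\ln\lambda^{-1}$ as $\lambda\to0$. For $d=3$ the variance approaches $\lambda e^{2t}/32\pi^2t$, so

$$L=\tfrac12\ln\frac{32\pi^2}{\lambda}+o(1). \tag{4}$$

At time $L$ both the amplitude of the field and its typical momentum are of order $L^{-1/2}$. This suggests the variables

$$\epsilon=L^{-1/2},\qquad y=\epsilon x,\qquad s=t-L,\qquad G_1(y)=\epsilon^{-1}\psi(x,L). \tag{5}$$

From now on $\nabla$ and $\Delta$ act on $y$, and (1) becomes

$$\ddot u=f(u)+\epsilon^2\Delta u. \tag{6}$$

As $\lambda\to0$, the field $G_1$ converges in distribution to a Gaussian field $g$ (Appendix 2). The components of $g$ are independent, with unit variance and spectrum proportional to $e^{-\xi^2}/\xi$, where $\xi=k/\epsilon$.

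## III. The nonlinear stage as a sequence of pulses

Without the last term of (6), the field at each point leaves the maximum, turns around at $|u|=u_*$, and climbs back. Let $Q(\tau)>0$ be this radial motion, with $Q(0)=u_*$. It is even, and energy conservation gives

$$Q,\ |Q'|=a\,e^{-|\tau|}\left(1+O(e^{-2|\tau|})\right)$$

for some $a>0$. The potential will enter the recursion only through $a$ and the two integrals

$$S=\int Q'^2\,d\tau,\qquad I=\int Q^2\,d\tau .$$

In the model (2), $Q=\sqrt2/\cosh\tau$, $a^2=8$, $S=4/3$ and $I=4$.

We first describe the mechanism qualitatively. At a given point, introduce the energy without its gradient part and the internal angular momentum,

$$E=\tfrac12|\dot u|^2+W(u)-W(0),\qquad J=u\wedge\dot u,$$

where $(b\wedge c)_{il}=b_ic_l-b_lc_i$. They obey the exact equations

$$\dot E=\epsilon^2\,\dot u\cdot\Delta u,\qquad \dot J=\epsilon^2\,u\wedge\Delta u. \tag{7}$$

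Take a pulse $U=\nu(y)\,Q(s-T(y))$ with $|\nu|=1$. Its Laplacian is

$$\Delta U=Q\,\Delta\nu-2Q'(\nabla T\cdot\nabla)\nu+\left(Q''|\nabla T|^2-Q'\Delta T\right)\nu .$$

Since $\nu\cdot\nabla\nu=0$, and since $QQ'$ and $Q'Q''$ integrate to zero,

$$\int\dot U\cdot\Delta U\,ds=-S\,\Delta T,\qquad \int U\wedge\Delta U\,ds=I\,\nu\wedge\Delta\nu. \tag{8}$$

Near the maximum, the natural variables are the growing and decaying amplitudes $p=(u+\dot u)/2$ and $q=(u-\dot u)/2$. In terms of them,

$$E=-2\,q\cdot p+O(|u|^4),\qquad J=2\,q\wedge p. \tag{9}$$

The tail of a pulse fixes $q$. Equations (7) and (8) fix $E$ and $J$, which are of order $\epsilon^2$. Then (9) determines $p$, which grows into the next pulse after a time $\ln\epsilon^{-2}=\ln L$.

To turn this into a recursion, write $p\approx\epsilon G_{j+1}$ and $q\approx\epsilon R_j$ at the time $s=j\ln L$. Set $R_0=0$, and wherever $G_j\neq0$ define

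$$\nu_j=\frac{G_j}{|G_j|},\qquad T_j=\left(j-\tfrac12\right)\ln L+\ln\frac{a}{|G_j|},\qquad R_j=\frac{a^2G_j}{|G_j|^2}. \tag{10}$$

The next amplitude $G_{j+1}$ is defined by

$$
\begin{aligned}
R_j\cdot G_{j+1}&=R_{j-1}\cdot G_j-\tfrac12S\,\Delta\ln|G_j|,\\
R_j\wedge G_{j+1}&=R_{j-1}\wedge G_j+\tfrac12I\,\nu_j\wedge\Delta\nu_j .
\end{aligned}\tag{11}
$$

With $\Pi_j=1-\nu_j\nu_j^{T}$, the unique solution of these equations is

$$G_{j+1}=\frac{|G_j|^2}{a^2}(1-2\Pi_j)R_{j-1}+\frac{|G_j|}{2a^2}\Big(I\,\Pi_j\Delta\nu_j-S\,\nu_j\,\Delta\ln|G_j|\Big). \tag{12}$$

Thus every $G_j$ is obtained from the linear field $G_1$ by differentiation and algebra. Our main result is that this construction gives the true solution.

**Theorem.** *Fix an integer $n\ge1$, a number $0<\delta<1$ and a point $x$. With probability tending to one as $\lambda\to0$, the vectors $G_1,\dots,G_n$ are nonzero at $y=\epsilon x$, and the solution of (1) at that point has the following properties.*

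*(i) For all $0\le s\le n\ln L$,*

$$|u-U|+|\dot u-\dot U|\le\epsilon^{1-\delta},\qquad U=\sum_{j=1}^n\nu_j\,Q(s-T_j). \tag{13}$$

*(ii) At the times $s=j\ln L$, $j=1,\dots,n$,*

$$|p-\epsilon G_{j+1}|+|q-\epsilon R_j|\le\epsilon^{2-\delta}. \tag{14}$$

*Moreover, the values of $G_1,\dots,G_{n+1}$ at this point converge jointly in distribution to those generated by (12) from $G_1=g$. The latter are nonzero with probability one.*

By homogeneity, the expected fraction of space where (13) or (14) fails tends to zero. The exceptional region contains the topological defects. The proof does not assume that they are absent. It uses the fact that their influence travels a distance at most $n\ln L$, which is much smaller than the domain size $\sqrt L$.

As a check, linearize the first step of (12) about a constant $G_1$ in the model (2). Longitudinal perturbations are multiplied by $\xi^2/12$ and transverse ones by $-\xi^2/4$. The exact mode equations on the background $\sqrt2/\cosh\tau$ have reflectionless potentials, and multiply a growing mode by

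$$\frac{(1-\kappa)(2-\kappa)}{(1+\kappa)(2+\kappa)}\approx\frac{k^2}{12},\qquad -\frac{1-\kappa}{1+\kappa}\approx-\frac{k^2}{4}.$$

Including the growth factor $e^{\ln L}=L$, the two calculations agree.

## IV. Symmetry breaking in the theory of a real field

For $N=1$ the second equation in (11) is empty. With $c=S/2a^2$, the first becomes

$$\frac{G_{j+1}}{G_j}-\frac{G_j}{G_{j-1}}=-c\,\Delta\ln|G_j|,\qquad \frac1{G_0}\equiv0. \tag{15}$$

This is the semi-infinite Toda chain. The site index counts oscillations, and the spatial Laplacian replaces the second time derivative. In the model (2), $c=1/12$. The sign of $G_j$ tells which well the field visits in its $j$th oscillation. Since $c$ can be removed by rescaling $G_j$ by $c^{\,j-1}$, *the sequence of wells does not depend on the potential*.

In two dimensions the chain has a closed solution. Summing (15), we find that $\Theta_j=G_1\cdots G_j$, with $\Theta_0=1$, obeys

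$$\Theta_{j+1}\Theta_{j-1}=-c\left(\Theta_j\Delta\Theta_j-|\nabla\Theta_j|^2\right).$$

Write $\Delta=4\partial\bar\partial$. The determinants $\mathcal D_j=\det(\partial^i\bar\partial^{\,l}G_1)_{0\le i,l<j}$ satisfy the classical identity $\mathcal D_{j+1}\mathcal D_{j-1}=\mathcal D_j\partial\bar\partial\mathcal D_j-\partial\mathcal D_j\bar\partial\mathcal D_j$ [15]. Hence

$$G_j=(-4c)^{j-1}\,\mathcal D_j/\mathcal D_{j-1}\qquad(d=2). \tag{16}$$

In either dimension, the outcome of the first oscillation is governed by one random variable,

$$D=-\Delta\ln|g|=\frac{|\nabla g|^2-g\Delta g}{g^2}.$$

Indeed, (9), (11) and (14) give the limits in distribution

$$-L\,E\big|_{s=\ln L}\ \to\ S D,\qquad G_2/G_1\ \to\ cD. \tag{17}$$

Where $D>0$, the field has lost energy and falls back into the same well. Where $D<0$, it has gained energy from its neighbors and passes over the top.

The distribution of $D$ can be found exactly. Put $\beta=(d-1)/2$. In the spectrum of $g$, the quantity $\xi^2$ has a gamma distribution whose mean and variance both equal $\beta$. At a fixed point we may therefore write

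$$\Delta g=-\beta g+\sqrt\beta\,z,\qquad |\nabla g|^2=\frac{\beta}{d}\,\chi_d^2,$$

where $g$ and $z$ are standard normal, $\chi^2_d$ is a chi-squared variable, and the three are independent. The event $D\le\zeta$ is then

$$\frac\beta d\,\chi_d^2\le(\zeta-\beta)g^2+\sqrt\beta\,gz .$$

In polar coordinates on the $(g,z)$ plane, the right side is $\rho^2w(\vartheta)$, where

$$w(\vartheta)=\tfrac12\left(\zeta-\beta+\sqrt{(\zeta-\beta)^2+\beta}\,\cos\vartheta\right).$$

Here $\vartheta$ is uniform and independent of $\rho$, and ${\rm Prob}(\rho^2>b)=e^{-b/2}$. Using $\langle e^{-b\chi_d^2/2}\rangle=(1+b)^{-d/2}$, we obtain

$${\rm Prob}(D\le\zeta)=\frac1\pi\int_0^\pi\left(\frac{w_+}{w_++\beta/d}\right)^{d/2}d\vartheta,\qquad w_+=\max(w,0). \tag{18}$$

Setting $\zeta=0$ gives the limiting fraction of space in which the second oscillation takes place in the opposite well:

$$P_{d=2}=\frac1\pi\left(\arccos\frac1{\sqrt3}-\frac{\ln(\sqrt2+\sqrt3)}{\sqrt3}\right)\approx0.093, \tag{19}$$

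$$P_{d=3}=\frac1\pi\int_0^{\pi/4}\left(\frac{3\sqrt2\cos\vartheta-3}{3\sqrt2\cos\vartheta-1}\right)^{3/2}d\vartheta\approx0.04 . \tag{20}$$

These numbers depend neither on the potential nor on the cutoff.

## V. Comparison with the single oscillation picture

The theorem has three consequences, for every $N$, that can be compared directly with [1,2].

*The number of oscillations diverges.* The quantities $\ln|G_j|$ are bounded in probability, so the pulses in (13) are well separated. We have $|u|\to u_*$ at $s=T_j$, and $|u|+|\dot u|\to0$ at $s=j\ln L$. Hence, for every $n$, the probability that the field at a given point makes at least $n$ oscillations of full amplitude tends to one.

*The energy is not converted into gradients during these oscillations.* For every $n$,

$$\sup_{0\le s\le n\ln L}\ \frac{\langle\frac12|\nabla_xu|^2\rangle}{W(0)}\ \to\ 0 . \tag{21}$$

This average includes the defects. To prove (21), note that the total energy density $e=\frac12|\dot u|^2+\frac12|\nabla_xu|^2+W$ is nonnegative. The energy in a ball of radius $\varrho$ at time $t$ is at most the initial energy in the ball of radius $\varrho+t$. Averaging and letting $\varrho\to\infty$ gives

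$$\langle e(t)\rangle\le\langle e(0)\rangle=W(0)+O(\lambda). \tag{22}$$

Each pulse has $\frac12Q'^2+W(Q)=W(0)$. So by (13), the nonnegative quantity $\frac12|\dot u|^2+W$ tends to $W(0)$ in probability, uniformly in $s$. Its mean is therefore at least $W(0)-o(1)$. Subtracting this from (22) gives (21).

*The whole field distribution returns to the maximum.* In the model (2), at the time $s=(j-\frac12)\ln L+\tau$ with $\tau$ fixed, (13) gives the limit in distribution

$$u\ \to\ \frac{G_je^\tau}{1+|G_j|^2e^{2\tau}/8}, \tag{23}$$

with $G_j$ generated from $g$. At $s=j\ln L$ the limit is $u=0$. Equation (22) bounds $\langle|u|^4\rangle$, so second moments converge too. Thus $\langle|\phi|^2\rangle/v^2$ rises to a positive value and falls back to zero, in the limit, arbitrarily many times.

The qualitative argument for rapid damping in [1] uses domains of size $m^{-1}$, whose walls carry an energy density of order $V(0)$. For domains of size $m^{-1}\sqrt L$, the same estimate gives only $V(0)/\sqrt L$.

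None of this conflicts with the simulations. The following estimate extrapolates (17) to finite coupling and is not part of the theorem. For a real field in the model (2), the fraction of $V(0)$ lost at a point in the first oscillation is asymptotically $16D/3L$. For $d=3$ the median of $D$, from (18), is close to $3$, so the typical loss is

$$\frac{|E|}{W(0)}\approx\frac{16}{L}\approx\frac{32}{\ln(32\pi^2/\lambda)} . \tag{24}$$

At $\lambda=10^{-4}$ we have $L\approx7.5$, and (24) exceeds one. The expansion then signals a loss of order one in the first oscillation, as observed in [1]. The right side drops below one only for $\lambda\lesssim10^{-11}$. This suggests that the single oscillation rule works at ordinary couplings because a logarithm grows slowly.

## VI. Symmetry breaking in the theory of a complex field

For $N=2$ we regard $G_j$ as a complex number. Then $R_j\cdot G_{j+1}$ and $R_j\wedge G_{j+1}$ are the real and imaginary parts of $a^2G_{j+1}/G_j$. In the model (2), equations (11) combine into

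$$\frac{G_{j+1}}{G_j}-\frac{G_j}{G_{j-1}}=-\frac1{12}\,\Delta\ln|G_j|+\frac i4\,\Delta\arg G_j . \tag{25}$$

The last term is the charge that flows into a point during a pulse. It makes the returning field miss the origin by a distance $O(\epsilon)$ and leave in a new direction.

The change of direction does not become small at weak coupling. Appendix 5 shows that, for the seed $g$ and given the derivatives of $g$ of order below $2j$, the vector $G_{j+1}$ is a nondegenerate Gaussian. These derivatives determine $\nu_j$. Hence, for every $N\ge2$ and every $j$, the limiting angle between $\nu_j$ and $\nu_{j+1}$ is nonzero with probability one, and falls in any subinterval of $(0,\pi)$ with positive probability. In this limit the phase chosen during the first descent is not retained in the second.

## VII. Conclusions

We have found the weak coupling solution of the initial value problem simulated in [1], through any fixed number of nonlinear oscillations. It is the pulse train (13), generated from the linear field by the recursion (12). In this limit symmetry breaking does not complete within one oscillation, or within any bounded number of them.

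The result concerns classical evolution of vacuum fluctuations with a fixed cutoff, as in [1]. We have not estimated quantum corrections to that description. We have also not obtained the rate at which the number of oscillations grows, an explicit coupling below which (13) is accurate, or a description of the final relaxation. Cubic and quartic maxima require a different treatment of the early stage and are not covered.

## Appendix: Proof of the theorem

### 1. Overview

Subsection 2 shows that the evolution is linear until $s=0$. Subsection 3 treats one pulse at one point, with $\epsilon^2\Delta u$ regarded as a given force. Subsection 4 controls that force and joins the pulses. Subsection 5 shows that the recursion does not terminate and completes the proof.

All norms refer to the variable $y$, and $B_r$ is the closed ball of radius $r$ about the origin. We use the following standard inequalities [16], valid for $d\le3$ on balls with radius bounded below. For $K\ge2$, the Sobolev space $H^K$ is an algebra and embeds in $C^{K-2}$. Furthermore,

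$$\|\partial^{\alpha_1}h\cdots\partial^{\alpha_i}h\|_{L^2}\le C\|h\|_\infty^{i-1}\|h\|_{H^k}\quad\text{if }\ \textstyle\sum_l|\alpha_l|\le k, \tag{A1}$$

$$\|h\|_{C^2}\le C\|h\|_\infty^{1-\theta}\|h\|_{H^K}^{\theta},\qquad\theta=\frac2{K-2},\quad K\ge5 . \tag{A2}$$

Suppose that $\ddot w-\epsilon^2\Delta w-w=F$. On the shrinking ball $B(s)=B_{r_0-\epsilon s}$ define

$$\mathcal E_k[w]^2=\sum_{|\alpha|\le k}\int_{B(s)}\left(|\partial^\alpha\dot w|^2+\epsilon^2|\nabla\partial^\alpha w|^2+|\partial^\alpha w|^2\right)dy .$$

Differentiate in $s$ and integrate by parts. The boundary term is nonpositive, because the boundary moves inward at the wave speed $\epsilon$. Using $2w\cdot\dot w\le|w|^2+|\dot w|^2$, we get

$$\dot{\mathcal E}_k\le\mathcal E_k+\|F\|_{H^k(B(s))}. \tag{A3}$$

### 2. The linear stage

**Lemma 1.** *Let $K\ge2$. As $\lambda\to0$, $G_1\to g$ in distribution in $C^K(B_2)$. At $s=0$ the quantity*

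$$\epsilon^{-3}\left(\|u-\epsilon G_1\|_{H^K(B_2)}+\|\dot u-\epsilon G_1\|_{H^K(B_2)}\right)$$

*is bounded in probability.*

*Proof.* For $k\le\frac12$ we have $\frac{\sqrt3}2\le\kappa\le1-k^2/2$. For $\frac12\le k<\Lambda$ the spectrum (3) is at most $C\lambda(1+t)^2e^{\sqrt3t}$. Hence, for some $c_0>0$,

$$\mathcal P(k,t)\le C\lambda k^{-1}e^{2t-c_0k^2t}. \tag{A4}$$

The spectrum of $\dot\psi$ obeys the same bound. The spectrum of $\dot\psi-\psi$ is at most

$$C\lambda k^{-1}\left(k^4e^{2t-c_0k^2t}+1\right). \tag{A5}$$

For $k\ge\frac12$ this follows from the preceding bounds. For $k\le\frac12$ it follows from $1-\kappa\le k^2$ and the identities

$$\kappa\sinh\kappa t-\cosh\kappa t=-(1-\kappa)\sinh\kappa t-e^{-\kappa t},$$

$$\cosh\kappa t-\frac{\sinh\kappa t}{\kappa}=e^{-\kappa t}-(1-\kappa)\frac{\sinh\kappa t}{\kappa}.$$

At $k=\xi/\sqrt t$ with $t\to\infty$, we have $\mathcal P\sim\lambda e^{2t-\xi^2}/8k$. By (A4) and dominated convergence, the variance of $\psi$ is asymptotic to a constant times $\lambda t^{-\beta}e^{2t}$, where $\beta=(d-1)/2$. Thus $L\to\infty$, and $\lambda L^{1-\beta}e^{2L}$ tends to a positive constant.

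The same argument shows that the covariance of $G_1$ converges to that of $g$, and that every derivative of $G_1$ has bounded variance. Since $H^{K+3}(B_2)$ embeds compactly in $C^K(B_2)$, the first claim follows.

Next take $0\le t\le L$, so that $|s|=L-t$. By (A4), the variances of $\partial_y^\alpha\psi$ and $\partial_y^\alpha\dot\psi$ are at most

$$C\epsilon^2e^{-2|s|}\left(\frac L{1+t}\right)^{\beta+|\alpha|}\le C\epsilon^2e^{-2|s|}(1+|s|)^{\beta+|\alpha|}.$$

Use the balls $B(s)=B_{2-\epsilon s}$, whose volume is at most $C(1+|s|)^d$. On a time interval of unit length, $\sup\|\psi\|\le\int(\|\psi\|+\|\dot\psi\|)\,ds$, with the norms taken on the largest ball. Summing over such intervals shows that

$$\Xi=\sup_{-L\le s\le0}\epsilon^{-1}e^{2|s|/3}\|\psi\|_{H^K(B(s))}$$

has bounded expectation.

The difference $w=u-\psi$ has zero initial data and source $F=f(u)-u$. This source is $|u|^2u$ times a smooth function of $|u|^2$, so $\|F\|_{H^K}\le C\|u\|_{H^K}^3$ when $\|u\|_{H^K}\le1$. Suppose that $\Xi\le M$ and $\epsilon$ is small. As long as $\mathcal E_K[w]\le\epsilon e^{-2|s|/3}$, (A3) gives

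$$\dot{\mathcal E}_K\le\mathcal E_K+C(M+1)^3\epsilon^3e^{2s},\qquad\text{hence}\qquad\mathcal E_K\le C(M+1)^3\epsilon^3e^{2s}.$$

This improves the assumed bound, so by continuity it holds up to $s=0$. Finally, (A5) shows that $\|\dot\psi-\psi\|_{H^K(B_2)}$ has root mean square $O(\epsilon^3)$ at $s=0$. Markov's inequality gives the second claim. ∎

### 3. A single pulse

Put $\ell=\ln(1/\epsilon)$, so that $\ln L=2\ell$. For a nonzero vector $\Gamma$ define

$$z_\Gamma(\sigma)=\frac\Gamma{|\Gamma|}Q(\tau),\qquad\tau=\sigma-\ell-\ln\frac a{|\Gamma|}.$$

**Lemma 2.** *Let $\ddot z=f(z)+F$ on $0\le\sigma\le\sigma_1\le2\ell$, with $|F|\le M\epsilon^2$. Suppose that the amplitudes $p,q$ of $z$ satisfy $p(0)=\epsilon\Gamma$, with $1/M\le|\Gamma|\le M$, and $|q(0)|\le M\epsilon$. Then, for small $\epsilon$,*

$$|z-z_\Gamma|+|\dot z-\dot z_\Gamma|\le C\epsilon .$$

*If $\sigma_1=2\ell$, then also $q(2\ell)=\epsilon a^2\Gamma/|\Gamma|^2+O(\epsilon^2)$. The constants depend only on $M$ and $W$.*

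*Proof.* Throughout the interval, $e^{|\tau|}\le C/\epsilon$. Let $w=z-z_\Gamma$. Since $f''(0)=0$, for $|w|\le1$ we have

$$\ddot w=f'(z_\Gamma)w+\rho,\qquad|\rho|\le C\left(\epsilon^2+e^{-|\tau|}|w|^2+|w|^3\right). \tag{A6}$$

In an orthonormal basis whose first vector lies along $\Gamma$, the matrix $f'(z_\Gamma)$ is diagonal, with entries $h(\tau)=1+O(e^{-2|\tau|})$. We treat each component separately.

The equation $Y''=hY$ has a solution with $|Y|+|Y'|\le Ce^{-|\tau|}$. It is $Y=Q'$ for the first component and $Y=Q$ for the others. Fix a second solution $Z$ with $YZ'-Y'Z=1$. Gronwall's inequality gives $|Z|+|Z'|\le Ce^{|\tau|}$. The identities

$$(Z'\mp Z)'=\mp(Z'\mp Z)+(h-1)Z$$

then show that $Z'-Z$ is bounded for $\tau\ge0$, and that $Z'+Z$ is bounded for $\tau\le0$.

Write $w=A_YY+A_ZZ$ and $\dot w=A_YY'+A_ZZ'$. Then $\dot A_Y=-Z\rho$ and $\dot A_Z=Y\rho$. In terms of the amplitudes $p_w,q_w$ of $w$,

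$$A_Y=p_w(Z'-Z)+q_w(Z'+Z),\qquad A_Z=p_w(Y-Y')-q_w(Y+Y').$$

At $\sigma=0$ the asymptotic form of $Q$ gives $p_w=O(\epsilon^3)$ and $q_w=O(\epsilon)$. So initially $A_Y=O(\epsilon)$ and $A_Z=O(\epsilon^2)$.

As long as $|w|\le\epsilon^{3/4}$, integration using (A6) gives

$$|A_Y|\le C\left(\epsilon+\ell\epsilon^{3/2}+\epsilon^{5/4}\right)\le C\epsilon,\qquad|A_Z|\le C\epsilon^{3/2}.$$

It follows that $e^{-2|\tau|}|w|^2\le C(\epsilon^2e^{-4|\tau|}+\epsilon^3)$. Inserting this in the equation for $A_Z$ improves its bound to

$$|A_Z|\le C\left(\epsilon^2+\ell\epsilon^3+\epsilon^{9/4}\right)\le C\epsilon^2 .$$

Hence $|w|+|\dot w|\le C\epsilon$, and by continuity this holds on the whole interval.

At $\sigma=2\ell$ we have $2q_w=A_Y(Y-Y')+A_Z(Z-Z')=O(\epsilon^2)$. The decaying amplitude of $z_\Gamma$ at that time is $\epsilon a^2\Gamma/|\Gamma|^2+O(\epsilon^3)$. ∎

### 4. A sequence of pulses

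**Lemma 3.** *Given $n$ and $\delta$, there is an integer $K$ with the following property. Let $0<r\le1$ and $M\ge1$. Suppose that on $B_{2r}$*

$$\|G_1\|_{C^{K+2n}}\le M,\qquad|G_j|\ge1/M\quad(1\le j\le n), \tag{A7}$$

*and that $u$ is a smooth solution of (6) with*

$$\|u-\epsilon G_1\|_{H^{K+1}}+\|\dot u-\epsilon G_1\|_{H^{K+1}}\le M\epsilon^3\quad\text{at }s=0. \tag{A8}$$

*Then (13) and (14) hold on $B_r$ for all $\epsilon<\epsilon_0(n,\delta,r,M)$.*

*Proof.* Constants $C$ may depend on $n,K,r,M$, but not on $\epsilon$. Put $s_j=2j\ell$ and $U_j=\nu_jQ(s-T_j)$, so that $U_j(s)=z_{G_j}(s-s_{j-1})$. By (A7), $U$ is bounded in $C^K$. On $[s_{j-1},s_j]$, both $U-U_j$ and its time derivative are $O(\epsilon)$ in $C^K$.

Take $B(s)=B_{2r-\epsilon s}$, which contains $B_r$ for $s\le s_n$ and small $\epsilon$. Let $s^*\le s_n$ be the largest time up to which

$$\|u-U\|_{C^2(B(s))}\le1 . \tag{A9}$$

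At $s=0$ this norm is $O(\epsilon)$.

*Step 1: a rough bound on high derivatives.* Up to $s^*$ we have $|u|\le u_*+2$ and $|\nabla u|\le C$. Let $b$ be the maximum of $\|f'(u)-1\|$ for $|u|\le u_*+2$. It depends only on $W$.

For $1\le|\alpha|\le k$, the difference $\partial^\alpha f(u)-f'(u)\partial^\alpha u$ is a sum of products, with bounded coefficients, of derivatives of $\nabla u$ of total order at most $k-2$. Applying (A1) with $h=\nabla u$ gives

$$\|f(u)-u\|_{H^k}\le b\|u\|_{H^k}+C\|u\|_{H^{k-1}},$$

where the last term is absent for $k=0$. By (A3), $\dot{\mathcal E}_k[u]\le(1+b)\mathcal E_k[u]+C\mathcal E_{k-1}[u]$. Induction on $k$ gives $\mathcal E_K[u]\le C(1+s)^Ke^{(1+b)s}$. Therefore

$$\|u-U\|_{H^K(B(s))}\le C\epsilon^{-\mu},\qquad\mu=2n(1+b)+1,\qquad s\le s^*. \tag{A10}$$

The exponent $\mu$ does not depend on $K$, $r$ or $M$. We can thus fix $K\ge5$ so large that $\theta$ in (A2) satisfies $(\mu+1)\theta\le\delta/4n$.

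*Step 2: the shape of a pulse.* Let $\gamma_j=1-(j-1)\delta/2n$. We show by induction, for $j=1,\dots,n+1$, that $s^*\ge s_{j-1}$ and that

$$|p-\epsilon G_j|+|q-\epsilon R_{j-1}|\le C\epsilon^{1+\gamma_j}\quad\text{on }B(s_{j-1})\text{ at }s=s_{j-1}. \tag{A11}$$

For $j=1$ this follows from (A8). Assume it for some $j\le n$.

By (A9), the force $\epsilon^2\Delta u$ is $O(\epsilon^2)$. Apply Lemma 2 at each $y$, with $\Gamma=p(s_{j-1})/\epsilon=G_j+O(\epsilon^{\gamma_j})$. Since $z_\Gamma$ and $\dot z_\Gamma$ are uniformly Lipschitz in $\Gamma$,

$$|u-U|+|\dot u-\dot U|\le C\epsilon^{\gamma_j},\qquad s_{j-1}\le s\le\min(s_j,s^*). \tag{A12}$$

Interpolating between (A12) and (A10) by means of (A2), we get

$$\|u-U\|_{C^2(B(s))}\le C\epsilon^{\gamma_j-\delta/4n}. \tag{A13}$$

For small $\epsilon$ this is less than one, so $s^*\ge s_j$. Lemma 2 also gives

$$q=\epsilon R_j+O(\epsilon^{1+\gamma_j}),\qquad p=O(\epsilon)\qquad\text{at }s=s_j. \tag{A14}$$

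*Step 3: the amplitude of the next pulse.* Integrate (7) over $[s_{j-1},s_j]$. By (A12) and (A13), replacing $u$ by $U_j$ on the right side changes the result by at most $C\ell\epsilon^{2+\gamma_j-\delta/4n}\le C\epsilon^{2+\gamma_{j+1}}$. Extending the integrals to the whole line costs $O(\epsilon^4)$. Since $\Delta T_j=-\Delta\ln|G_j|$, equation (8) gives

$$
\begin{aligned}
E(s_j)-E(s_{j-1})&=\epsilon^2S\,\Delta\ln|G_j|+O(\epsilon^{2+\gamma_{j+1}}),\\
J(s_j)-J(s_{j-1})&=\epsilon^2I\,\nu_j\wedge\Delta\nu_j+O(\epsilon^{2+\gamma_{j+1}}).
\end{aligned}
$$

Evaluate the left sides using (9), (A11) and (A14), and compare with (11). At $s=s_j$, the vector $X=p-\epsilon G_{j+1}$ then satisfies

$$|R_j\cdot X|+|R_j\wedge X|\le C\epsilon^{1+\gamma_{j+1}}.$$

These two products determine the components of $X$ along and across $R_j$, and $|R_j|$ is bounded below. Hence $|X|\le C\epsilon^{1+\gamma_{j+1}}$. Together with (A14), this is (A11) for $j+1$.

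All the exponents satisfy $\gamma_j\ge1-\delta/2$. For small $\epsilon$, (A12) and (A11) therefore imply (13) and (14). ∎

### 5. Nondegeneracy of the recursion

Start the recursion from $G_1=g$. We claim that all $G_j(0)$ are nonzero with probability one. This is clear for $j=1$. Suppose that it holds for $G_1,\dots,G_j$.

Isolating the second derivatives in (12) gives

$$G_{i+1}=M_i\,\Delta G_i+(\text{a function of }G_i,\nabla G_i,G_{i-1}),\qquad M_i=\frac{I\,\Pi_i-S\,\nu_i\nu_i^T}{2a^2}.$$

Each matrix $M_i$ is invertible and involves derivatives of $g$ of order at most $2i-2$. By induction,

$$G_{j+1}=M_j\cdots M_1\,\Delta^jg+(\text{a function of derivatives of }g\text{ of order}<2j).$$

Any finite set of distinct partial derivatives of $g$ at a point is a nondegenerate Gaussian vector, because a nonzero polynomial cannot vanish on the support of the spectrum. Given the derivatives of order below $2j$, the vector $G_{j+1}(0)$ is thus a nondegenerate Gaussian. This proves the claim.

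We can now prove the theorem. By homogeneity take $x=0$. Take $K$ from Lemma 3, and let $\eta>0$.

The functions $G_1$ satisfying (A7) with strict inequalities form an open subset of $C^{K+2n}(B_2)$. By the claim and continuity, $g$ belongs to this set with probability above $1-\eta$ if $r$ is small enough and $M$ large enough. Since the set is open, Lemma 1 shows that $G_1$ belongs to it with probability above $1-2\eta$ for small $\lambda$. After increasing $M$, Lemma 1 also gives (A8) with probability above $1-\eta$.

By Lemma 3, (13) and (14) hold with probability above $1-3\eta$ for all sufficiently small $\lambda$, and $\eta$ was arbitrary. Finally, the map from $G_1$ to $(G_1(0),\dots,G_{n+1}(0))$ is continuous at almost every realization of $g$. The stated convergence in distribution therefore follows from Lemma 1. ∎
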